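\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\G{\mathsf G}
\def\Z{\mathsf Z}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\PP{\mathbb P}
\def\om{\overline{\mathcal M}}
\def\F{\mathcal F}
\def\T{\mathcal T}
\def\LL{\mathcal L}
\def\HH{\mathcal H}
\def\OO{\mathcal O}
\def\db{\bar\partial}
\def\rk{\operatorname{rk}}
\def\pf{\noindent{\bf Proof. }}
\def\epf{\ q.e.d.\medskip}

\begin{document}
\title[Relative orbifold Gromov-Witten theory without gluing]
{Relative orbifold Gromov-Witten theory: compactness and virtual cycles without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Relative Gromov-Witten invariants count holomorphic curves with prescribed tangency to a divisor. For manifolds they go back to Li-Ruan \cite{LR} and Ionel-Parker \cite{IP1}, and in algebraic geometry to J.~Li \cite{Li}. Chen-Li-Sun-Zhao \cite{CLSZ} extended them to symplectic orbifolds. The main theorem of \cite{CLSZ} says that the relative moduli space is compact and has a virtual fundamental cycle. Its proof rests on the analysis of \cite{LR} for targets with cylindrical ends, on a gluing theorem, and on the patching of Kuranishi charts from \cite{FO}. In this paper we give a proof that uses none of the three.

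We first fix the setting. Let $(\G,\omega)$ be a compact symplectic orbifold of real dimension $2n$, not necessarily effective. Let $\Z\subset\G$ be a symplectic divisor, and let $J$ be tamed to the pair (see \S\ref{s_pair}). Fix a genus $g$ and a class $A\in H_2(|\G|,\mathbb Z)$. There are $m$ absolute marked points, with monodromies $(\mathbf g)$ in $\G$, and $k$ relative marked points, with monodromies $(\mathbf h)$ in $\Z$. The latter have positive fractional contact orders $T_k=(\ell_1,\dots,\ell_k)$, whose sum is $\Z\cdot A$. Write
$$\om=\om_{g,(\mathbf g),A,(\mathbf h),T_k}(\G,\Z)$$
for the moduli space of stable relative orbifold maps, and put
\begin{equation}\label{e_d}
d=c_1(A)+(3-n)(g-1)+m+k-\iota_{(\mathbf g)}-\iota_{(\mathbf h)}-\sum_j\lfloor\ell_j\rfloor ,
\end{equation}
where the degree shifting numbers are those of $T\G$. We prove \cite[Theorem 1.1]{CLSZ} in the following form.

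\begin{theorem}\label{t_main}
The space $\om$ is compact and metrizable, and it has a virtual fundamental cycle
$$[\om]^{vir}\in \check H_{2d}(\om,\Q).$$
This class is obtained from the localized Euler class of a finite dimensional reduction, and it does not depend on the choices in the construction. Where the top stratum is cut out transversally, it restricts to the orbifold fundamental class.
\end{theorem}

We start from the compactness theorem of Chen-Ruan for absolute stable maps and from Fredholm theory on closed curves. To these we add one analytic statement, a Montel theorem for degenerating curves (Lemma \ref{l_montel}).

A relative map is an absolute stable map $u$ together with a meromorphic section $\zeta$ of $u^*\OO(\Z)$ on each component, and an ordering of the components by levels. The form $\nabla\zeta/\zeta$ does not see the rescaling of the levels. We bound it by the residue theorem, and compactness follows by integration.

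For the virtual cycle, we write a framed version of $\om$ as the zero set of a section of a vector bundle over a space $\T$. The space $\T$ consists of unobstructed relative maps to a larger pair, so the compactness theorem shows that it is locally compact. Its lower strata have codimension at least two. Hence it has a Borel-Moore fundamental class, however the strata are attached, and we cap this class with the localized Euler class. No node, absolute or relative, is ever glued.

In \S\ref{s_review} we recall what is needed from the absolute theory. The Montel theorem is in \S\ref{s_montel}. Compactness is proved in \S\ref{s_rel} and the virtual cycle is constructed in \S\ref{s_vfc}. The appendix lists the facts from topology that we use.

\medskip
We close the introduction by comparing the proof with earlier work.
\begin{itemize}
\item For manifolds, Farajzadeh-Tehrani \cite{FT1,FT2} describes components in the divisor by meromorphic sections, proves compactness by lifting Gromov convergence, and studies the strata with the logarithmic tangent bundle. We follow this point of view. Level orderings appear in the same way in \cite{BCGGM}, and the treatment of a divisor as a line bundle with a section is taken from the algebraic theory \cite{AGV,AF}.
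\item That a boundary of codimension two makes gluing unnecessary for a fundamental class is the principle behind pseudocycles and the thin compactifications of Ionel-Parker \cite{IP2}. They apply it to moduli spaces for generic parameters. We apply it to the thickened space $\T$, where no positivity assumption is needed.
\item Projective framings, and the shear that turns a perturbed equation into the holomorphic curve equation of a larger target, come from the global Kuranishi charts of Abouzaid-McLean-Smith \cite{AMS1,AMS2} and Hirschi-Swaminathan \cite{HS}. These treat absolute maps to manifolds and use gluing. Localized Euler classes were used earlier by Siebert \cite{S}. We remove the framings by the approximation device of Totaro and Edidin-Graham \cite{EG}.
\item Other constructions of relative virtual cycles are due to Abramovich-Fantechi \cite{AF}, for algebraic stacks, and to B.~Parker \cite{P}, for exploded manifolds. We make no formal comparison with these or with the perturbation scheme of \cite{FO}. The degeneration formula of \cite{CLSZ} is a separate result and is not reproved here.
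\end{itemize}

\section{Review of orbifold Gromov-Witten theory}\label{s_review}

Orbifolds, their morphisms and their bundles are as in \cite{ALR}. Nothing below depends on a groupoid presentation. In an estimate for a sequence, $c$ is a constant independent of the index $\nu$.

\subsection{Orbifold stable maps}\label{s_abs}
An orbicurve $C$ is a connected marked nodal curve with isotropy only at its {\em special points}, which are the marked points and the nodes. A node is modelled on $\{xy=0\}/\mu_r$, where $\mu_r$ acts with weights $(1,-1)$. We write $C^\circ$ for the complement of the special points and $C_v$ for the components of the normalization. Let $K$ be the logarithmic dualizing bundle. It is generated by $dx/x$ at a marked point and by $dx/x=-dy/y$ at a node, and it is pulled back from the coarse curve $|C|$.

A {\em stable map} is a representable $J$-holomorphic morphism $u:C\to\G$ such that $K$ has positive degree on every component on which $|u|$ is constant.

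\begin{theorem}[{Chen-Ruan \cite[Theorem A]{CR2}}]\label{t_CR}
Let $\G$ be a compact symplectic orbifold with a tamed almost complex structure. The space of stable maps to $\G$ with given genus, class and monodromies is compact and metrizable.
\end{theorem}

We recall what convergence $u_\nu\to u$ means. The curve $C_\nu$ is obtained from $C$ by changing the complex structure on a fixed compact part of $C^\circ$, by an amount tending to zero, and by replacing each node with a {\em neck}
$$\{xy=t_\nu,\ |x|,|y|\le1\}/\mu_r,\qquad t_\nu\to0 .$$
The value $t_\nu=0$ is allowed. Using $x$ on one half of the neck and $y$ on the other, we regard any compact subset of $C^\circ$ as a subset of $C_\nu$ for large $\nu$. On a fixed finite cover by discs and necks, the lifts of $u_\nu$ to uniformizing charts of $\G$, and their transition arrows, converge to those of $u$. The convergence is uniform, and smooth away from the nodes.

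The language of \cite{CR2} is that of compatible systems. An ineffective kernel in the groupoid makes no difference to the theorem: on such a cover the transition arrows of a map to the effective quotient have finitely many lifts, and one passes to a subsequence on which the choice of lift is constant.

We always compute on the $\mu_r$-cover of a neck, and put $\rho=\max(|x|,|y|)$. The necks may be chosen to carry little energy. The annulus lemma and the mean value inequality \cite[Lemmas 4.7.3 and 4.3.1]{MS} then give $0<\delta<1$ with
\begin{equation}\label{e_decay}
|du_\nu|\le c\rho^{\delta}\qquad\text{in the metric }|dx/x|.
\end{equation}

We also use the usual local form of this topology \cite{FO,CR2}. Each $u$ has a compact neighborhood $U/\Gamma$, where $\Gamma=\mathrm{Aut}(u)$. Here $U$ is a compact metric space of stable maps on deformations of $C$ as above, with the topology just described, and the isomorphisms between members of $U$ are those given by $\Gamma$. One obtains $U$ by stabilizing $C$ with a $\Gamma$-invariant finite set of immersed points, and requiring these points to map to fixed local transversals. We call $U$ a {\em chart}. It is only a metric space, and involves no existence statement for nearby maps.

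Given a chart, let $\Delta\subset C^\circ$ consist of one small closed disc in each component, away from the necks. Every component of every curve in the chart contains a disc of $\Delta$. Bundles pulled back from $\G$ are trivialized over $\Delta$.

\subsection{Cauchy-Riemann operators}\label{s_CR}
Let $F\to\G$ be a complex vector bundle with a connection. For any smooth map $u:C\to\G$, the operator $\db=\nabla^{0,1}$ makes $u^*F$ holomorphic. More generally, for $p>2$ we consider
\begin{equation}\label{e_op}
D_u=\db+S(du):W^{1,p}(C,u^*F)\to L^p(C,\Lambda^{0,1}\otimes u^*F),
\end{equation}
where $S$ is a smooth real tensor on $\G$, and sections are continuous across the nodes. By orbifold Riemann-Roch \cite{CR1,AGV}, the real index is $2\chi(u^*F)$, where
$$\chi(u^*F)=c_1(F)(A)+(1-g)\rk F-\sum_{\text{marked points}}\mathrm{age}(u^*F).$$
The determinant line of $D_u$ is oriented by deforming $S$ to zero \cite[Appendix A.2]{MS}.

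\section{Sections over degenerating orbicurves}\label{s_montel}

Fix $F$ as above and an integer $q\ge0$. Over a neck we trivialize $K$ by $dx/x$, and $F$ by a smooth frame on the uniformizing chart of $\G$.

\begin{lemma}\label{l_montel}
Let $u_\nu\to u$. Let $\xi_\nu$ be continuous sections of $u_\nu^*F\otimes K^q$, smooth on $C_\nu^\circ$, such that
$$|\xi_\nu|\le c,\qquad |\db\xi_\nu|\le c|du_\nu| .$$
Then a subsequence converges uniformly to a continuous section over $C$. Moreover, there is $0<\gamma<\delta$ such that on each neck
\begin{equation}\label{e_holder}
|\xi_\nu-\xi_\nu^0|\le c\rho^\gamma
\end{equation}
for some bounded constants $\xi^0_\nu$. The same holds near a marked point, with $\rho=|x|$.
\end{lemma}

\pf Away from the nodes $\db\xi_\nu$ is bounded, so the $\xi_\nu$ are uniformly H\"older there. This includes the marked points, since a point is removable for a bounded function with bounded $\db$.

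On a neck, \eqref{e_decay} gives $|\partial\xi_\nu/\partial\bar x|\le c|x|^{\delta-1}$ on the half $|x|\ge|y|$. Extend this derivative by zero to the $x$-plane. It is bounded in $L^p$ for a fixed $p$ with $2<p<2/(1-\delta)$. Its Cauchy transform $P_\nu(x)$ is therefore bounded in $C^\gamma$, where $\gamma=1-2/p$. Define $Q_\nu(y)$ in the same way from the other half.

The function $\xi_\nu-P_\nu(x)-Q_\nu(y)$ is holomorphic and uniformly bounded on the neck. Write its Laurent series as a power series in $x$ plus a power series in $y$. By the Cauchy estimates on $|x|=1$ and $|y|=1$, all coefficients are uniformly bounded. Hence
$$\xi_\nu=P'_\nu(x)+Q'_\nu(y),$$
with $P'_\nu$ and $Q'_\nu$ bounded in $C^\gamma$ on the disc of radius $1/2$. This gives \eqref{e_holder}, and the Arzel\`a-Ascoli theorem gives the subsequence.\epf

\begin{corollary}\label{c_open}
The set of stable maps $u$ for which \eqref{e_op} is onto is open.
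\end{corollary}

\pf A functional annihilating the image of $D_u$ has the form $\mathrm{Re}\int\eta\wedge\cdot\,$, where $\eta$ is a $(1,0)$-form with values in $u^*F^*$. By elliptic regularity, $\eta$ is smooth off the nodes and has at most simple poles there, with opposite residues. Thus $\eta$ is a continuous section of $u^*F^*\otimes K$ which vanishes at the marked points and solves the adjoint equation on $C^\circ$. Conversely, every such section annihilates the image, by Stokes' theorem.

The adjoint equation implies $|\db\eta|\le c|du||\eta|$. Suppose that $u_\nu\to u$ and that no $D_{u_\nu}$ is onto. Choose such sections $\eta_\nu$ with $\sup|\eta_\nu|=1$. By Lemma \ref{l_montel} a subsequence has a uniform limit, which is a nonzero section of the same kind for $u$.\epf

\begin{corollary}\label{c_bundle}
The pairs $(u,\xi)$ with $\xi\in H^0(C,u^*F\otimes K^q)$ form a locally compact separable metrizable space under uniform convergence. The dimension of $H^0$ is upper semicontinuous in $u$. Over an open set where it is constant, the pairs form an orbifold vector bundle.
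\end{corollary}

\pf Work over a chart $U$. By Lemma \ref{l_montel}, the set of pairs with $\sup|\xi|=1$ is sequentially compact. A holomorphic section vanishing on $\Delta$ is zero. It follows that $\sup_C|\xi|\le c\sup_\Delta|\xi|$ uniformly over $U$, and that restriction embeds the space of pairs as a locally compact subset of $U\times C^0(\Delta)$.

Fix $u\in U$ and a bounded projection of $C^0(\Delta)$ onto the space $H^0$ of $u$. By the same compactness, this projection is uniformly bounded below on the spaces $H^0$ of all maps near $u$. This proves semicontinuity, and gives a local trivialization when the dimension is constant.\epf

In particular, by Riemann-Roch, the vanishing of $H^1(C,u^*F\otimes K^q)$ is an open condition.

\section{Moduli space of relative orbifold stable maps}\label{s_rel}

\subsection{Orbifold relative pairs}\label{s_pair}
As in \cite{LR,CLSZ}, $J$ is {\em tamed to the pair} if it is $\omega$-tame and standard near $\Z$. The latter means that a neighborhood of $\Z$ is identified with a disc bundle in the normal bundle $\mathsf N$, on which $J$ is induced by $J|_\Z$ and a unitary connection. We need only the following consequence.

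\begin{defn}\label{d_adm}
A pair $(\G,\Z)$ with a tame $J$ is {\em admissible} if we are given a complex line bundle $L\to\G$, a connection $\nabla$, and a section $s$ vanishing transversally exactly along $\Z$, such that $\nabla s:T\G\to L$ is complex linear.
\end{defn}

If $J$ is tamed to the pair, take $L$ to be the pullback of $\mathsf N$ over the disc bundle, with its tautological section $s$. Extend $L$ over $\G$, using $s$ as a trivialization off $\Z$. The pulled back connection near $\Z$ makes $\nabla s$ complex linear, and so does the trivial connection off $\Z$. A partition of unity combines the two.

From now on the pair is only assumed admissible. For a holomorphic map $u$, the section $u^*s$ of $u^*L$ is then holomorphic.

\subsection{Stable relative maps}
Let $x$ be a uniformizing coordinate at a point with isotropy $\mu_r$. We say that a meromorphic section has {\em order} $\kappa/r$ there if it is $x^\kappa$ times a unit. For $u^*s$ this is the fractional contact order.

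\begin{defn}\label{d_rel}
A {\em stable relative map} is a triple $(u,\lambda,\zeta)$. Here $u:C\to\G$ is a stable map. The function $\lambda$ assigns a level in $\{0,\dots,l\}$ to each component, for some $l\ge0$, and takes all the values $1,\dots,l$. Finally, $\zeta$ is a nonzero meromorphic section of $u^*L$ on each component. We require the following.
\begin{enumerate}
\item On level zero $\zeta=u^*s$. Components of positive level map into $\Z$.
\item The order of $\zeta$ is $\ell_j$ at the $j$-th relative marked point. It is zero at the absolute marked points and on $C^\circ$.
\item At a node joining $C_v$ to $C_w$ the two orders are opposite, and the order on $C_v$ has the sign of $\lambda(w)-\lambda(v)$. If it is zero, the two values of $\zeta$ agree.
\end{enumerate}
Triples are identified under isomorphisms of stable maps and under the group $(\C^*)^l$, which rescales $\zeta$ on the positive levels.
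\end{defn}

The {\em top stratum} is the set of maps with smooth domain and $l=0$.

In \cite[\S4.3]{CLSZ} a relative map has as target the expansion $\G_l$, which is $\G$ followed by a chain of $l$ copies of $\PP(L|_\Z\oplus\C)$. The two definitions agree.

\begin{lemma}
With genus, class and monodromies fixed, the classes of Definition \ref{d_rel} correspond bijectively to the classes of stable maps to the expansions $\G_l$.
\end{lemma}

\pf Consider a component in a copy of $\PP(L|_\Z\oplus\C)$ that is not contained in the zero or infinity section. It is the same thing as a holomorphic map to $\Z$ with a nonzero meromorphic section of the pullback of $L$. The contact and matching conditions become (2) and (3), with the additional requirements that no node skips a level and that the relative marked points lie on level $l$.

Project to $\G$. A component that becomes unstable lies in a fiber and is not constant there, so $\zeta$ has a zero and a pole on it. It is therefore a {\em trivial cylinder} $[\PP^1/\mu_r]$, with $\zeta=bx^\kappa$ and $\kappa\ne0$. The map to $\G_l$ has finitely many automorphisms exactly when every positive level contains some other component. Contracting the chains of trivial cylinders thus gives a triple as in Definition \ref{d_rel}.

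Conversely, insert a trivial cylinder for each level that a node skips, and for each level between a relative marked point and the last divisor. The numbers $r$ and $\kappa$ are read off at the special point. The projection of the chain is the constant map prescribed by the local lift of $u$ there, and $b$ is absorbed by rescaling $x$. So the insertion is unique up to isomorphism.\epf

For $z,z'\in C^\circ$ on the same level, let $\mathbf r(z,z')=\zeta(z)/\zeta(z')$, computed in local frames of $L$. Put $\mathbf r(z,z')=0$ if $\lambda(z)>\lambda(z')$, and $\mathbf r(z,z')=\infty$ if $\lambda(z)<\lambda(z')$. A sequence of relative maps {\em converges} if $u_\nu\to u$ and the $\PP^1$-valued functions $\mathbf r_\nu$ converge to $\mathbf r$ locally uniformly on $C^\circ\times C^\circ$.

This is convergence off the special points after rescaling each level, as in \cite[\S4.5]{CLSZ}. Nothing need be required on the trivial cylinders, since convergence there follows from \eqref{e_neck} below by rescaling the neck coordinate.

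\subsection{Compactness}

\begin{theorem}\label{t_compact}
For every admissible pair, $\om$ is compact and metrizable.
\end{theorem}

\pf The proof occupies \S\ref{s_c1}--\S\ref{s_c4}. Only $\nabla^{0,1}$ enters Definitions \ref{d_adm} and \ref{d_rel}, so we may take $\nabla$ unitary. Let $\Theta_L$ be its curvature.

Let $(u_\nu,\lambda_\nu,\zeta_\nu)$ be a sequence in $\om$. We pass to subsequences freely. By Theorem \ref{t_CR} we may assume that $u_\nu\to u$, and that at each node either all $t_\nu$ vanish or none does. Choose a point $z_v\in C^\circ$ on each component $C_v$, with $u(z_v)\notin\Z$ if possible, and put $a_\nu(v)=|\zeta_\nu(z_v)|$. We may assume that the levels $\lambda_\nu(z_v)$ do not depend on $\nu$, and that all quotients $a_\nu(w)/a_\nu(v)$ converge in $[0,\infty]$.

Write $v\prec w$ if $\lambda_\nu(z_v)<\lambda_\nu(z_w)$, or if these levels agree and $a_\nu(w)/a_\nu(v)\to0$. Write $v\sim w$ if neither $v\prec w$ nor $w\prec v$. This is an equivalence relation, and $\prec$ totally orders its classes.

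\subsubsection{The logarithmic derivative is bounded}\label{s_c1}
Put $\alpha_\nu=\nabla\zeta_\nu/\zeta_\nu$. By Definition \ref{d_rel}, this is a continuous section of $K$ whose residues at the marked points do not depend on $\nu$. It satisfies
$$\db\alpha_\nu=u_\nu^*\Theta_L,\qquad \mathrm{Re}\,\alpha_\nu=d\log|\zeta_\nu| .$$
The first identity and \eqref{e_decay} give $|\db\alpha_\nu|\le c|du_\nu|$.

Suppose that $M_\nu=\sup|\alpha_\nu|\to\infty$. By Lemma \ref{l_montel}, $\alpha_\nu/M_\nu$ converges uniformly to a nonzero holomorphic section $\alpha$ of $K$, with no residues at the marked points. Among the components on which $\alpha\not\equiv0$, choose $C_v$ maximal for $\prec$.

The form $\mathrm{Re}\,\alpha$ has no periods on $C_v\cap C^\circ$, so the residues of $\alpha$ on $C_v$ are real. They are not all zero, because a holomorphic form with exact real part on a closed curve vanishes. By the residue theorem, one of them is a number $2\epsilon>0$. It occurs at a node, say on the $x$-branch. Let $C_w$ contain the $y$-branch. Then $\alpha\not\equiv0$ on $C_w$. We show that $v\prec w$, which is a contradiction.

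If $t_\nu=0$, then $\zeta_\nu$ has positive order on the $x$-branch for large $\nu$, and $v\prec w$ by condition (3). Suppose that $t_\nu\neq0$. For some fixed $\rho_0$ and all large $\nu$, the coefficient of $dx/x$ in $\alpha_\nu$ has real part at least $\epsilon M_\nu$ on $\{\rho\le\rho_0\}$. Along a ray crossing this region from $|x|=\rho_0$ to $|y|=\rho_0$, the function $\log|\zeta_\nu|$ therefore drops by at least
$$\epsilon M_\nu\log(\rho_0^2/|t_\nu|).$$
Between the ends of the ray and the points $z_v,z_w$ it changes only by $O(M_\nu)$. Hence $a_\nu(w)/a_\nu(v)\to0$, and again $v\prec w$.

Thus the $\alpha_\nu$ are uniformly bounded.

\subsubsection{The sections near special points}\label{s_c2}
Lemma \ref{l_montel} now applies to $\alpha_\nu$ itself. On a neck let $\theta$ be the connection form of $L$, so that $d\log\zeta_\nu=\alpha_\nu-u_\nu^*\theta$. By \eqref{e_decay} and \eqref{e_holder},
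$$d\log\zeta_\nu=\kappa_\nu\frac{dx}{x}+O(\rho^\gamma)$$
in the metric $|dx/x|$, with bounded constants $\kappa_\nu$.

If $t_\nu=0$, then $\kappa_\nu$ is the winding number of $\zeta_\nu$. If $t_\nu\ne0$, we integrate over the circle $|x|=|y|$, where $\rho$ is smallest, and find that $\kappa_\nu$ may be replaced by the winding number. So we may assume that $\kappa_\nu$ is a fixed integer $\kappa$. Integrating outwards from the middle of the neck gives
\begin{equation}\label{e_neck}
\zeta_\nu=\begin{cases} b_\nu\,x^{\kappa}\,e^{O(\rho^\gamma)},&|x|\ge|y|,\\
b'_\nu\,y^{-\kappa}\,e^{O(\rho^\gamma)},&|y|\ge|x|.\end{cases}
\end{equation}
Here $b'_\nu=b_\nu t_\nu^\kappa$ if $t_\nu\ne0$, and $b_\nu'=b_\nu$ whenever $\kappa=0$. The first line also holds near a marked point, with $\kappa/r$ the prescribed order.

Let the two branches lie on $C_v$ and $C_w$. As $\alpha_\nu$ is bounded, $|b_\nu|$ is comparable to $a_\nu(v)$ and $|b'_\nu|$ to $a_\nu(w)$. Therefore
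\begin{equation}\label{e_sign}
v\prec w,\quad v\sim w,\quad w\prec v\qquad\text{according as}\qquad\kappa>0,\quad\kappa=0,\quad\kappa<0 .
\end{equation}
When $t_\nu=0$ this uses condition (3) for $\zeta_\nu$.

\subsubsection{The limit}\label{s_c3}
If $u(C_v)\not\subset\Z$, then $\lambda_\nu(z_v)=0$ and $a_\nu(v)$ has a positive limit. If $u(C_v)\subset\Z$, then either $\lambda_\nu(z_v)>0$ or $a_\nu(v)\to0$. So the components of the first kind, if there are any, form the lowest class. Give them level zero, and number the other classes $1,\dots,l$ in order. This defines $\lambda$.

On each class of positive level, divide $\zeta_\nu$ by $a_\nu(v)$ for one fixed member $v$ of the class. Leave $\zeta_\nu$ unchanged on level zero. Since $\nabla\zeta_\nu=\alpha_\nu\zeta_\nu$, the resulting sections are bounded in $C^1$ and bounded away from zero on compact subsets of $C^\circ$. A subsequence converges to a nowhere vanishing holomorphic section $\zeta$ over $C^\circ$, equal to $u^*s$ on level zero. By \eqref{e_neck} and \eqref{e_sign}, $\zeta$ is meromorphic and satisfies (2) and (3). The monodromies are preserved because the sectors of $\G$ and $\Z$ are closed. Thus $(u,\lambda,\zeta)\in\om$, and $\mathbf r_\nu\to\mathbf r$ by construction.

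\subsubsection{Metrizability}\label{s_c4}
Let $U$ be a chart. Let $\tilde U$ be the set of relative maps $(u,\lambda,\zeta)$ with $u\in U$, taken modulo rescaling only. By the identity theorem, $(u,\mathbf r|_{\Delta\times\Delta})$ determines such a map. So $\tilde U$ is a subset of the metric space $U\times C^0(\Delta\times\Delta,\PP^1)$.

We have shown that every sequence in $\tilde U$ has a subsequence converging as relative maps, and hence in the metric. It follows that $\tilde U$ is compact and that the two notions of convergence coincide. The preimage of $U/\Gamma$ in $\om$ is thus the compact metrizable space $\tilde U/\Gamma$. With Theorem \ref{t_CR}, this shows that $\om$ is compact, Hausdorff and second countable.\epf

\section{Virtual fundamental cycles}\label{s_vfc}

In this section $H_*$ is rational Borel-Moore homology, and (H1)--(H4) refer to the appendix.

\subsection{Thin spaces}
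Following \cite{IP2}, we make the following definition.

\begin{defn}
A locally compact separable metrizable space $Y$ is {\em thin of dimension $a$} if it is given an open subset $Y^\circ$ which is an oriented orbifold of dimension $a$, and $\dim(Y\setminus Y^\circ)\le a-2$.
\end{defn}

By (H2), there is a unique class $[Y]\in H_a(Y)$ that restricts to the fundamental class of $Y^\circ$. Likewise, any identity in $H_a(Y)$ may be checked on $Y^\circ$.

\subsection{Unobstructed maps}
The logarithmic tangent bundle of an admissible pair is
$$T=\{(\xi,a)\in T\G\oplus\C:\ \nabla_\xi s=as\}.$$
It is the kernel of a complex linear surjection $T\G\oplus\C\to L$. For a relative map, $u^*L$ has degree $\sum\ell_j$, and its ages are the fractional parts of the $\ell_j$. Hence $\chi(u^*T)=\chi(u^*T\G)-\sum\lfloor\ell_j\rfloor$, and \eqref{e_d} becomes
\begin{equation}\label{e_d2}
d=\chi(u^*T)+3g-3+m+k .
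\end{equation}

Let $L^\times$ be the complement of the zero section in $L$. The connection identifies its tangent bundle with $T\G\oplus\C$ and makes it almost complex. The function
$$\tilde s:L^\times\to\C,\qquad\tilde s(\phi)=s/\phi,$$
has differential $(\xi,a)\mapsto(\nabla_\xi s-as)/\phi$. So it is a holomorphic submersion with vertical tangent bundle $T$.

A local holomorphic frame $\phi$ of $u^*L$ is a holomorphic lift of $u$ to $L^\times$. The linearized Cauchy-Riemann operator of this lift is
$$D_u(\xi,a)=\big(D^\G_u\xi,\ \db a+\Theta_L(\xi,du)^{0,1}\big),$$
where $D^\G_u$ is that of $u$. It does not depend on $\phi$, and it preserves $u^*T$ because $\tilde s$ is holomorphic. From now on $D_u$ denotes its restriction to $u^*T$. This is an operator of the form \eqref{e_op}.

We need relative maps with one more piece of data. Fix a line bundle $F\to\G$ with a connection of curvature $\Theta_F$, and fix $q\ge0$. A {\em decorated map} is a stable relative map together with a nowhere vanishing holomorphic section $\psi$ of $u^*F\otimes K^q$. Writing a variation of $\psi$ as $b\psi$, we get the operator
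$$D^+_u(\xi,a,b)=\big(D_u(\xi,a),\ \db b+\Theta_F(\xi,du)^{0,1}\big)$$
on $u^*T\oplus\C$. The decorated map is {\em unobstructed} if $D_u^+$ is onto.

\begin{prop}\label{p_thin}
The unobstructed maps form an open subset of the space of decorated maps. This subset is thin of dimension $2d^+$, where
$$d^+=\chi(u^*T\oplus\C)+3g-3+m+k,$$
and its open part is the top stratum. The same holds for several decorations, with one summand $\C$ for each.
\end{prop}

\pf The space of decorated maps is locally compact, separable and metrizable by Theorem \ref{t_compact} and Corollary \ref{c_bundle}. Openness is Corollary \ref{c_open}.

Divide the unobstructed maps into strata according to the dual graph, the isotropy groups of the curve, the levels and the orders of $\zeta$. There are countably many strata. Fix one, with $l$ positive levels, $n_0$ nodes within a level, and $n_1$ nodes between different levels.

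On $C_v$ let $B_v$ be the orbifold line bundle of the divisor of $\zeta$, and let $1_v$ be its canonical meromorphic section. These depend only on the stratum and the pointed curve. Put $s_v=1_v$ on level zero and $s_v=0$ on positive levels. In both cases $s_v$ is holomorphic. Write $\zeta=\phi\,1_v$, so that $\phi$ is a nowhere vanishing section of $u^*L\otimes B_v^{-1}$. Condition (1) of Definition \ref{d_rel} says that $u^*s=\phi s_v$. Thus $(u,\phi,\psi)|_{C_v}$ is exactly a holomorphic section of
$$Y_v=\{(z,o,\phi,\psi):\ s(o)=\phi\,s_v(z)\}\longrightarrow C_v .$$
Here $(z,o)\in C_v\times\G$, and $\phi$ and $\psi$ are nonzero vectors in the fibers of $L\otimes B_v^{-1}$ and $F\otimes K^q$.

Locally the defining equation is $\tilde s(\phi)=s_v(z)$. Hence $Y_v\to C_v$ is a holomorphic submersion of almost complex orbifolds, with vertical tangent bundle $T\oplus\C$. Its holomorphic sections are the solutions of an ordinary Fredholm problem on a closed orbicurve, with linearization $D_u^+$.

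It remains to impose the conditions at the nodes, which take place in the fixed locus of the monodromy. At a node within a level, the values of $(u,\phi,\psi)$ must agree. At a node between levels, both values of $u$ lie in $\Z$ automatically, and only the values of $(u,\psi)$ must agree. The linearization on $C$ is therefore the extension of $D^+_u$ to sections whose component $a$ may jump at the latter $n_1$ nodes. It is onto because $D_u^+$ is, and its real index is larger by $2n_1$.

Now apply the implicit function theorem, letting the domain vary with its dual graph fixed. Divide by the free and proper action of $(\C^*)^l$, and by isomorphisms of maps, which act properly with finite stabilizers. As for absolute maps with a fixed dual graph \cite{MS,CR2}, the stratum is a second countable orbifold. Half of its dimension is
$$(3g-3+m+k-n_0-n_1)+\big(\chi(u^*T\oplus\C)+n_1\big)-l=d^+-n_0-l .$$

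If $n_0=l=0$, then $n_1=0$ and we have the top stratum. It is open, its topology is that of smooth convergence, and it is oriented by the determinant line of $D_u^+$. Every other stratum is the image, under a continuous injection, of an orbifold of dimension at most $2d^+-2$. It is thus a countable union of compact sets of at most that dimension. By (H3), the union of these strata has dimension at most $2d^+-2$. Further decorations only add factors to $Y_v$.\epf

\subsection{Framings}\label{s_frame}
Approximate $\omega$ by a form with rational class that still tames $J$. A multiple of this class is the first Chern class of a line bundle on $|\G|$. Let $\Lambda$ be its pullback to $\G$. Fix unitary connections on $\Lambda$ and on $T$, and put
$$\LL_u=(K\otimes u^*\Lambda^3)^q .$$
This bundle is pulled back from $|C|$.

\begin{lemma}\label{l_ample}
If $q$ is large, the following hold for every map in $\om$.
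\begin{enumerate}
\item $\LL_u$ is very ample on $|C|$, and $H^1(\LL_u)=0$.
\item $u^*T\otimes\LL_u$ is generated by its sections over $C^\circ$, and $H^1(u^*T\otimes\LL_u)=0$.
\end{enumerate}
\end{lemma}

\pf On a nonconstant component $\deg u^*\Lambda\ge1$ and $\deg K\ge-2$. By stability, $K\otimes u^*\Lambda^3$ therefore has positive integer degree on every component. Its total degree is fixed, so only finitely many dual graphs occur. As $\LL_u$ has degree at least $q$ on each component, (1) holds for large $q$.

For (2) it suffices to show that $H^1(u^*T\otimes\LL_u(-z))=0$ for all $z\in C^\circ$. Otherwise Serre duality gives, on some component, a nonzero holomorphic map
$$\LL_u(-z)\otimes K^{-1}\to u^*T^* .$$
Curvature decreases in holomorphic subbundles, and the curvature of $u^*T^*$ is $O(|du|^2)$. So the degree of a line subbundle of $u^*T^*$ is at most a fixed multiple of $\omega(A)$. This bounds $q$.\epf

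Fix such a $q$. The number $N_0=\dim H^0(\LL_u)$ does not depend on $u$. Let $N\ge N_0$. By Corollary \ref{c_bundle}, the spaces $H^0(\LL_u)^{N+1}$ form an orbifold vector bundle $\HH\to\om$ of rank $R=N_0(N+1)$. A {\em framing} is a tuple $f=(f_0,\dots,f_N)$ that spans $H^0(\LL_u)$. It defines an embedding $[f]:|C|\to\PP^N$. The framed maps form an open subset $\F\subset\HH$.

\subsection{The thickened moduli space}\label{s_thick}

\subsubsection{A larger pair}
Let $W$ be a finite dimensional complex space of smooth $(0,1)$-forms on $\PP^N$ with values in $\OO(-1)$. Consider the bundle
$$V=T\otimes\OO(1)\otimes W\longrightarrow\G\times\PP^N$$
with its product connection. By evaluation, a vector $e\in V$ gives an antilinear map
$$\sigma_e=(\sigma'_e,\sigma''_e):T\PP^N\to T\subset T\G\oplus\C .$$

Let $\hat\G=\PP(V\oplus\C)\supset V$, and let $\hat\Z$ be the preimage of $\Z$. The connection splits $T\hat\G$ into $T\G$, $T\PP^N$ and the vertical bundle. Let $J_0$ be the direct sum of the three complex structures. It is tamed by a closed fiberwise Fubini-Study form plus a large multiple of the symplectic form of the base.

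Choose a cutoff function $0\le\beta\le1$ on $V$, equal to one near the zero section. Put
$$\Phi(v_1,v_2,v_3)=(v_1+\beta\sigma'_ev_2,\ v_2,\ v_3),\qquad
\hat J=\Phi^{-1}J_0\Phi,\qquad\hat\nabla=\nabla+\beta\sigma_e'' ,$$
where $\hat\nabla$ is a connection on the pullback of $L$. We take the support of $\beta$ so close to the zero section that $\hat J$ is still tame. Because $\sigma_e$ takes values in $T$,
$$\hat\nabla_{(v_1,v_2,v_3)}s=\nabla_{v_1}s+\beta\sigma''_e(v_2)s=\nabla_{v_1+\beta\sigma'_ev_2}\,s .$$
This is complex linear for $\hat J$. So $(\hat\G,\hat\Z)$ is an admissible pair, and Proposition \ref{p_thin} applies to it.

\subsubsection{Maps to the larger pair}
Consider relative maps $\hat u$ to $(\hat\G,\hat\Z)$, decorated by means of $F=\Lambda^{3q}\otimes\OO(-1)$ and $K^q$. We give them the discrete data of the maps $(u,[f],0)$ coming from $\F$, and we keep only those with image in the interior of $\{\beta=1\}$.

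The $\PP^N$-component and the decoration together amount to a tuple $f$ of sections of $\LL_u$ with no common zero. The vertical component is a section $e$ of $\hat u^*V\cong u^*T\otimes\LL_u\otimes W$. If $\tilde u$ is the lift of $u$ to $L^\times$ by a local $\hat\nabla$-holomorphic frame, the equations are
\begin{equation}\label{e_thick}
\db\tilde u+\sigma_e\circ d[f]=0,\qquad\db f=0,\qquad\db e=0 .
\end{equation}

Suppose that $e=0$. Then $u$ is holomorphic and representable. It is also stable. Indeed, on a component where $u$ is constant we have $q\deg K=\deg[f]$, and if $[f]$ is constant as well we use the stability of $\hat u$. So the locus $e=0$ is the open subset of $\HH$ on which $f$ has no common zero, with the same topology of uniform convergence. It contains $\F$ as an open subset.

At a point of $\F$, the operator $D^+_{\hat u}$ is the linearization of \eqref{e_thick}:
\begin{equation}\label{e_lin}
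(\xi,a,\dot f,\dot e)\mapsto\big(D_u(\xi,a)+\sigma_{\dot e}\circ d[f],\ \
\db\dot f+3q\,\Theta_\Lambda(\xi,du)^{0,1}f,\ \ \db\dot e\big).
\end{equation}
Here $(\xi,a)$ is a section of $u^*T$ and $\dot f$ is a section of $\LL_u^{\oplus(N+1)}$. By Lemma \ref{l_ample}, the operators $\db$ on $\dot f$ and $\dot e$ are onto. Hence the point is unobstructed exactly when the map
\begin{equation}\label{e_onto}
H^0(u^*T\otimes\LL_u)\otimes W\to\operatorname{coker}D_u,\qquad \dot e\mapsto\sigma_{\dot e}\circ d[f],
\end{equation}
is onto. Let $\F_W\subset\F$ be the set of such points. It is open by Proposition \ref{p_thin}, and it increases with $W$.

\begin{lemma}\label{l_exhaust}
The sets $\F_W$ cover $\F$.
\end{lemma}

\pf Fix a framed map. Let $\eta$ annihilate the image of $D_u$, and also the image of \eqref{e_onto} for every $W$. Since $[f]$ is an embedding, every $\LL_u^{-1}$-valued $(0,1)$-form with compact support in $C^\circ$ is pulled back from $\PP^N$. By Lemma \ref{l_ample}(2), $\eta$ then annihilates all $u^*T$-valued $(0,1)$-forms with compact support in $C^\circ$. So $\eta=0$. As the cokernel is finite dimensional, a single $W$ suffices.\epf

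\subsubsection{The obstruction bundle}
Take the unobstructed decorated maps above for which $H^1(\hat u^*V)=0$, and remove the closed set $\{e=0\}\setminus\F$. Call the resulting space $\T_W$. By Corollary \ref{c_bundle}, the spaces $H^0(\hat u^*V)$ form an orbifold vector bundle $E\to\T_W$. It has the tautological section $e$, whose zero set is $\F_W$.

By Proposition \ref{p_thin}, \eqref{e_d2} and \eqref{e_lin}, the space $\T_W$ is thin of dimension $2(d+R+\rk E)$. Using (H4), we define
\begin{equation}\label{e_euler}
[\F_W]^{vir}=e^![\T_W]\in H_{2d+2R}(\F_W).
\end{equation}
This depends only on a neighborhood of $\F_W$ in $\T_W$, and so not on $\beta$.

\begin{lemma}\label{l_compat}
If $W\subset W'$, then $[\F_{W'}]^{vir}$ restricts to $[\F_W]^{vir}$.
\end{lemma}

\pf A splitting $W'=W\oplus W''$ gives splittings $V'=V\oplus V''$, $E'=E\oplus E''$ and $e'=(e,e'')$. By \eqref{e_thick}, the zero set of $e''$ in $\T_{W'}$ coincides with $\T_W$ near $\F_W$. We work in such a neighborhood.

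On the top stratum, the kernel of the derivative of $e''$ is the tangent space of $\T_W$. It has real codimension $2\rk E''$, so $e''$ is transverse there. The orientations agree, since the linearized operator for $W'$ is triangular, with diagonal entries the operator for $W$ and the complex linear operator $\db$ on $V''$.

Thus $(e'')^![\T_{W'}]=[\T_W]$ on the top stratum. As $\T_W$ is thin, this identity holds on the whole neighborhood. Now apply $e^!$.\epf

By (H1) and the last two lemmas, the classes \eqref{e_euler} are the restrictions of a unique class $[\F]^{vir}\in H_{2d+2R}(\F)$.

\subsection{The virtual cycle and the relative invariants}

\subsubsection{Removing the framings}\label{s_remove}
Each $\F_W$ is finite dimensional, as it lies in a thin space. Up to finite group actions, $\F$ is locally the product of $\om$ with an open subset of $\C^R$. Since $\om$ is compact, (H3) shows that $\dim\om<\infty$.

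A fiber of $\HH\setminus\F$ consists of the $N_0\times(N+1)$ matrices of rank less than $N_0$. These have complex codimension $N+2-N_0$. Choose $N$ so large that
$$\dim\om-2(N+2-N_0)\le2d-2 .$$
Then $\dim(\HH\setminus\F)\le2d+2R-2$. By (H4) and (H2), pullback gives an isomorphism
\begin{equation}\label{e_pull}
\pi^*:H_{2d}(\om)\xrightarrow{\ \cong\ }H_{2d+2R}(\HH)\xrightarrow{\ \cong\ }H_{2d+2R}(\F).
\end{equation}
The same is true over any open subset of $\om$.

\begin{defn}
The {\em virtual fundamental cycle} is the unique class $[\om]^{vir}\in H_{2d}(\om)$ with $\pi^*[\om]^{vir}=[\F]^{vir}$.
\end{defn}

\subsubsection{Proof of Theorem \ref{t_main}}
Compactness and metrizability are Theorem \ref{t_compact}, and the class has just been defined. It remains to check its two stated properties.

Consider two choices of $\Lambda$, $q$, $N$ and the connections on $\Lambda$ and $T$. They give framed spaces $\F_1,\F_2$ and classes $[\om]^{vir}_1,[\om]_2^{vir}$. The construction of \S\ref{s_thick} applies without change to the bundle $V_1\oplus V_2$ over $\G\times\PP^{N_1}\times\PP^{N_2}$, with two decorations and with $\sigma_{e_1}+\sigma_{e_2}$ in place of $\sigma_e$. It gives a class $[\F_{12}]^{vir}$ on the space $\F_{12}\subset\HH_1\oplus\HH_2$ of maps with two framings.

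By Lemma \ref{l_exhaust}, this class can be computed from pairs $(W_1,W_2)$ with $W_2=0$. For these, $f_2$ does not enter the other equations in \eqref{e_thick}. So near $e=0$, the space $\T_{(W_1,0)}$ is an open subset of the vector bundle over $\T_{W_1}$ with fibers $H^0(\LL_{2,u})^{N_2+1}$. Its fundamental class is the pullback of $[\T_{W_1}]$, because this is so on the top stratum. By (H4), $[\F_{12}]^{vir}$ is the pullback of $[\F_1]^{vir}$, and hence of $[\om]_1^{vir}$. By symmetry it is also the pullback of $[\om]_2^{vir}$. Pullback to $\F_{12}$ is an isomorphism, by the dimension count of \S\ref{s_remove}. The two classes are therefore equal.

Finally, consider the open part of the top stratum where $D_u$, together with the variations of the domain, is onto. Over this set $\F_W$ is an oriented orbifold of dimension $2d+2R$. As in the proof of Lemma \ref{l_compat}, it is the transverse zero set of $e$, with the induced orientation. So \eqref{e_euler} is its fundamental class. By \eqref{e_pull}, $[\om]^{vir}$ restricts to the fundamental class of this open set.\epf

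\subsubsection{Relative invariants}
The evaluation maps and the cotangent lines at the absolute marked points are pulled back from the space of absolute stable maps. Hence, for classes $\alpha_i\in H^*(\G_{(g_i)})$ and $\beta_j\in H^*(\Z_{(h_j)})$, the \v Cech class
$$\prod_i ev_i^*\alpha_i\,\psi_i^{l_i}\prod_j(ev_j^r)^*\beta_j$$
can be evaluated on $[\om]^{vir}$, where $\psi_i$ now denotes the first Chern class of the $i$-th cotangent line. Up to the usual symmetry factor, this defines the relative orbifold Gromov-Witten invariants. A continuous map from $\om$ to a finite polyhedron sends $[\om]^{vir}$ to the class of an ordinary rational cycle.

\appendix
\section{Borel-Moore homology}

All spaces here are locally compact, separable and metrizable, and $\dim$ is covering dimension, with $\dim\emptyset=-\infty$. We put
$$H_a(Y)=\mathrm{Hom}(H^a_c(Y,\Q),\Q),$$
using sheaf cohomology with compact supports. For compact $Y$ this is rational \v Cech homology. Classes restrict to open subsets. An oriented orbifold has a fundamental class, in which each component is weighted by the inverse order of its generic isotropy group. We use the following standard facts; see \cite{Br} for sheaf cohomology and \cite{En} for dimension.

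\begin{itemize}
\item[(H1)] If $Y$ is a directed union of open sets $Y_i$, then $H_a(Y)=\varprojlim H_a(Y_i)$. This is dual to $H_c^a(Y)=\varinjlim H^a_c(Y_i)$.

\item[(H2)] If $B\subset Y$ is closed and $\dim B\le a-2$, then $H_a(Y)\to H_a(Y\setminus B)$ is an isomorphism. This follows from the long exact sequence, as $H_c^j(B)=0$ for $j>\dim B$.

\item[(H3)] Dimension is monotone for subspaces, subadditive for products, and unchanged by a quotient by a finite group. A countable union of closed sets of dimension at most $a$ has dimension at most $a$.

\item[(H4)] Let $E\to Y$ be a complex orbifold vector bundle of rank $r$. Thus it is given by compatible $\Gamma$-equivariant vector bundles over local presentations $U/\Gamma$ of $Y$, with $\Gamma$ finite. As $\Gamma$ preserves the orientation of the fibers, $E$ has a rational Thom class. This gives a pullback isomorphism $H_a(Y)\to H_{a+2r}(E)$. For a continuous section $e$, cap product with the pullback of the Thom class by $e$, the {\em localized Euler class}, gives
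$$e^!:H_a(Y)\to H_{a-2r}(e^{-1}(0)).$$
These operations commute with each other and with restriction to open sets, and $(e,e'')^!=e^!\circ(e'')^!$. On oriented orbifolds, pullback preserves fundamental classes, and so does $e^!$ when $e$ is smooth and transverse.
\end{itemize}

\end{document}
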